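\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tn}[1]{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert #1
  \rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Kalaj's Riesz type inequalities]
{A short proof of Kalaj's Riesz type inequalities for harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kalaj's two sharp Riesz type
inequalities for complex harmonic mappings of the unit disk. For all
$1<p<\infty$, both follow from the parallelogram law, Minkowski's
inequality and a single pointwise estimate. One differentiation reduces
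that estimate to a classical inequality in one real variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We write $\mathbf U$ for the open unit disk, $\mathbf T$ for its boundary
and $\sigma$ for normalized arc length on $\mathbf T$. Throughout,
$1<p<\infty$ and $\overline p=\max\{p,p/(p-1)\}$. For a continuous function
$f$ on $\mathbf U$ put
$$
M_p(f,r)=\left(\int_{\mathbf T}|f(r\xi)|^p\,d\sigma(\xi)\right)^{1/p},
\qquad \|f\|_p=\sup_{0<r<1}M_p(f,r).
$$
The harmonic and the holomorphic functions with $\|f\|_p<\infty$ form the
Hardy spaces $\mathbf h^p$ and $H^p$. A harmonic mapping will always be
given together with a decomposition $f=g+\bar h$, where $g$ and $h$ are
holomorphic, and we set
$$
\tn{f}_p=\bigl\|(|g|^2+|h|^2)^{1/2}\bigr\|_p .
$$

Suppose that $F=u+iv\in H^p$ and $v(0)=0$. Pichorides \cite{pik} and,
independently, Cole found the sharp form
$\|v\|_p\le\cot\frac{\pi}{2\overline p}\,\|u\|_p$ of the theorem of
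M.~Riesz. It is implied by the sharp estimates
\begin{equation}\label{ver}
\sin\frac{\pi}{2\overline p}\,\|F\|_p\le\|u\|_p,\qquad
\|v\|_p\le\cos\frac{\pi}{2\overline p}\,\|F\|_p
\end{equation}
of Verbitsky \cite{ver}; see also Ess\'en \cite{essen}. Kalaj \cite{kalaj}
carried \eqref{ver} over to complex harmonic mappings, by determining the
best constants in
$$
\tn f_p\le A_p\|f\|_p\qquad\text{and}\qquad \|f\|_p\le B_p\tn f_p .
$$
His proof uses the plurisubharmonic minorants of Hollenbeck and Verbitsky
\cite{hv}. It rests on five inequalities in two real variables: three for
$A_p$ (for $p\le2$, $2\le p\le4$ and $p\ge4$) and two for $B_p$ (for $p<2$
and $p>2$). Their verification takes up most of the paper.

The simplest later proofs known to us are those of Melentijevi\'c and
Markovi\'c \cite{mm} for $A_p$ and of Melentijevi\'c \cite{mel2} for $B_p$;
the latter is stated for $p\le 2$ and $p\ge4$, and the remaining range is
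studied in \cite{jag}. These proofs keep Kalaj's minorants and his division
into cases. In each case they examine the stationary points of a function
on a rectangle, and then the sides of the rectangle. That method also
handles $(|g|^s+|h|^s)^{1/s}$ for other values of $s$ (see also
\cite{mel1}). Weighted versions are treated in \cite{gkv,kg}. We do not
consider these generalizations.

In this note we obtain both $A_p$ and $B_p$, for every $p$, from one
pointwise inequality. There is no extremal problem in two variables, no
numerical estimate and no separate range $p>4$. Only textbook facts about
subharmonic functions, $L^p$ and $H^p$ are used without proof.
Section~\ref{strategy} explains where the savings come from and which ideas
are borrowed.

\section{Main results}

The following two theorems are due to Kalaj
\cite[Theorems~2.1 and~2.3]{kalaj}.

\begin{theorem}\label{thA}
Let $1<p<\infty$. If $f=g+\bar h\in\mathbf h^p$ and
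$\Re(g(0)h(0))\ge0$, then
\begin{equation}\label{inA}
\tn f_p\le\Bigl(1-\bigl|\cos\frac\pi p\bigr|\Bigr)^{-1/2}\|f\|_p .
\end{equation}
The constant is best possible, even among mappings with $h(0)=0$.
\end{theorem}

\begin{theorem}\label{thB}
Let $1<p<\infty$. If $f=g+\bar h\in\mathbf h^p$ and
$\Re(g(0)h(0))\le0$, then
\begin{equation}\label{inB}
\|f\|_p\le\Bigl(1+\bigl|\cos\frac\pi p\bigr|\Bigr)^{1/2}\tn f_p
=\sqrt2\max\Bigl\{\sin\frac\pi{2p},\cos\frac\pi{2p}\Bigr\}\,\tn f_p .
\end{equation}
The constant is best possible, even among mappings with $h(0)=0$.
\end{theorem}

\begin{remark}
The preprint version of \cite{kalaj} states \eqref{inA} for
$\Re(g(0)h(0))=0$, and allows $\Re(g(0)h(0))\ge0$ when $p\le3$. The result
is quoted with the latter hypothesis in \cite{ch}. The proof below covers
that hypothesis for all $p$.
\end{remark}

The constants in \eqref{inA} and \eqref{inB} equal
$(\sqrt2\sin\frac\pi{2\overline p})^{-1}$ and
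$\sqrt2\cos\frac\pi{2\overline p}$. Hence the choices $g=h=F/2$ and
$g=-h=F/2$ give back \eqref{ver}. As in \cite{kalaj}, applying
\eqref{inB} to $g-\bar h$ and then \eqref{inA} to $g+\bar h$ gives the
complex form of the theorem of Pichorides.

\begin{corollary}
If $g+\bar h\in\mathbf h^p$ and $\Re(g(0)h(0))\ge0$, then
$$\|g-\bar h\|_p\le\cot\frac{\pi}{2\overline p}\,\|g+\bar h\|_p.$$
\end{corollary}

\section{Strategy of the proofs}\label{strategy}

From now on
$$
\alpha=\frac{\pi}{2p},\qquad A=\frac1{\cos^p\alpha},\qquad B=\tan\alpha,
\qquad
\eps=\begin{cases}-1,&\text{if }1<p<2,\\ \phantom{-}1,&\text{if }p\ge2.
\end{cases}
$$
Each theorem compares $\|f\|_p/\tn f_p$ with $\sqrt2\cos\alpha$ on one side
of $p=2$ and with $\sqrt2\sin\alpha$ on the other. We sort the four
statements by their constant, instead of by their direction. This has two
advantages.

First, the two statements with $\sqrt2\sin\alpha$ need no minorant. They
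follow from the other two, applied to $g-\bar h$, by Minkowski's inequality
with exponent $p/2$. For a holomorphic function $u+iv$ and $p>2$ this
device goes back to \cite{ver}, and it is repeated in
\cite[Corollary~2.2]{kalaj}. Using it for the pair $g\pm\bar h$, and on
both sides of $p=2$, makes three of Kalaj's five inequalities unnecessary
(\cite[Lemmas~4.3 and~5.4]{kalaj}).

Second, the two statements with $\sqrt2\cos\alpha$ have the same proof, up
to the sign $\eps$. Following \cite{hv}, we use a minorant which depends
only on the product $gh$. It is built from the function
\begin{equation}\label{Phi}
\Phi(\rho e^{i\theta})
=-\eps\,\rho^{p/2}\cos\Bigl(\min\Bigl\{\frac{p|\theta|}2,\pi\Bigr\}\Bigr),
\qquad \rho\ge0,\quad|\theta|\le\pi .
\end{equation}
For $p<2$ this is the function $\Re\zeta^{p/2}$ of \cite{hv}. For $p>2$ it
is Kalaj's function, with its oscillating angular part replaced by the
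constant $1$. The bound of that part by $1$ already occurs as a step in
\cite{mm,mel2}.

With the product $zw$ fixed, the pointwise inequality which we need is
monotone in $|z|^2+|w|^2$. So only the case $|z|=|w|$ has to be checked,
and that case is a trigonometric inequality essentially due to Verbitsky,
which we prove in the Appendix. For $p<2$ the pointwise inequality and its
reduction by monotonicity are Kalaj's \cite[Lemmas~4.1 and~4.2]{kalaj}. We
observe that the monotonicity holds for every $p$, and that it follows at
once from the trigonometric inequality at the point $0$.

\section{Proof of Theorems~\ref{thA} and~\ref{thB}}

Two lemmas are needed. They are proved at the end of this section.

\begin{lemma}\label{sub}
The function $\Phi$ is continuous and subharmonic on $\mathbf C$, and
$\Phi(\zeta)\ge0$ whenever $\eps\,\Re\zeta\le0$.
\end{lemma}

\begin{lemma}\label{point}
For all $z,w\in\mathbf C$,
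\begin{equation}\label{pw}
\eps\left[(|z|^2+|w|^2)^{p/2}
-\frac{|z+\bar w|^p}{(\sqrt2\cos\alpha)^p}\right]\ge B\,\Phi(2zw).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thA} and~\ref{thB}]
Fix $0<r<1$ and put
$$
X=M_p(g+\bar h,r),\qquad Y=M_p(g-\bar h,r),\qquad
N=M_p\bigl((|g|^2+|h|^2)^{1/2},r\bigr).
$$
Let $c=|\cos\frac\pi p|$, so that $2\cos^2\alpha=1+\eps c$ and
$2\sin^2\alpha=1-\eps c$.

Suppose first that $\eps\,\Re(g(0)h(0))\le0$. Since $gh$ is holomorphic,
Lemma~\ref{sub} shows that $\Phi(2gh)$ is subharmonic in $\mathbf U$, and
that its mean over $r\mathbf T$ is at least $\Phi(2g(0)h(0))\ge0$.
Integrating \eqref{pw}, with $z=g$ and $w=h$, over $r\mathbf T$ gives
$\eps X^p\le\eps(\sqrt2\,N\cos\alpha)^p$. Thus
\begin{equation}\label{one}
\eps X^2\le\eps(1+\eps c)N^2
\qquad\text{if }\ \eps\,\Re(g(0)h(0))\le0 .
\end{equation}

Suppose next that $\eps\,\Re(g(0)h(0))\ge0$. Then \eqref{one} applies to
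the pair $g,-h$ and gives $\eps Y^2\le\eps(1+\eps c)N^2$. By the
parallelogram law,
$$
2(|g|^2+|h|^2)=|g+\bar h|^2+|g-\bar h|^2 .
$$
Minkowski's inequality with exponent $p/2$, which for nonnegative
functions is reversed when $p/2<1$, now yields
$2\eps N^2\le\eps X^2+\eps Y^2$. Therefore
\begin{equation}\label{two}
\eps X^2\ge\eps(1-\eps c)N^2
\qquad\text{if }\ \eps\,\Re(g(0)h(0))\ge0 .
\end{equation}

For either value of $\eps$, the statements \eqref{one} and \eqref{two}
together say that
\begin{align*}
X^2&\ge(1-c)N^2\qquad\text{if }\ \Re(g(0)h(0))\ge0,\\
X^2&\le(1+c)N^2\qquad\text{if }\ \Re(g(0)h(0))\le0.
\end{align*}
Taking the supremum over $r$ proves \eqref{inA} and \eqref{inB}.

For sharpness we use the standard example (see \cite{pik})
$$
F(z)=\left(\frac{1+z}{1-z}\right)^{2\gamma/\pi},\qquad 0<\gamma<\alpha .
$$
We have $F(0)=1$, $F\in H^p$ because $2\gamma p/\pi<1$, and
$|\arg F|=\gamma$ a.e.\ on $\mathbf T$. Since $(1+z)/(1-z)$ is not
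integrable on $\mathbf T$, Fatou's lemma shows that $\|F\|_p\to\infty$ as
$\gamma\uparrow\alpha$. Take $g=F$ and $h=\pm(F-1)$. Then $h(0)=0$, and
$g+\bar h$ equals $f_+=2\Re F-1$ or $f_-=2i\,\Im F+1$. Computing the norms
from the boundary values, we get, as $\gamma\uparrow\alpha$,
\begin{gather*}
\|f_+\|_p=2\cos\gamma\,\|F\|_p+O(1),\qquad
\|f_-\|_p=2\sin\gamma\,\|F\|_p+O(1),\\
\tn{f_\pm}_p=\sqrt2\,\|F\|_p+O(1).
\end{gather*}
So the quotients $\|f_\pm\|_p/\tn{f_\pm}_p$ tend to $\sqrt2\cos\alpha$ and
$\sqrt2\sin\alpha$. These are the numbers $\sqrt{1+c}$ and $\sqrt{1-c}$ in
some order, and hence neither constant can be improved.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sub}]
Continuity is clear. Let $\zeta=\rho e^{i\theta}\ne0$ with
$\eps\,\Re\zeta\le0$. The minimum in \eqref{Phi} then lies in $[0,\pi/2]$
if $p<2$, and in $[\pi/2,\pi]$ if $p\ge2$. In both cases $\Phi(\zeta)\ge0$.

For $p=2$ the function $\Phi(\zeta)=-\Re\zeta$ is harmonic. For $p\neq2$ we
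check the sub-mean value inequality on small circles about each point. The
mean of $\Phi$ over $|\zeta|=\rho$ equals
$$
\frac{2}{p\pi}\sin\frac{p\pi}2\cdot\rho^{p/2}\quad\text{if }p<2,\qquad
\Bigl(1-\frac2p\Bigr)\rho^{p/2}\quad\text{if }p>2,
$$
and so it exceeds $\Phi(0)=0$. At a point $\zeta_0\ne0$ it suffices to find
a subharmonic function which is at most $\Phi$ near $\zeta_0$ and equals
$\Phi$ at $\zeta_0$. By symmetry we may assume that
$\theta_0=\arg\zeta_0\in[0,\pi]$. Let $\theta$ be the continuous branch of
the argument near $\zeta_0$ with value $\theta_0$ at $\zeta_0$, and consider
the harmonic function $u=-\eps\rho^{p/2}\cos(p\theta/2)$.

If $p<2$, then $u$ has the required properties. Indeed, $\Phi=u$ where
$\theta\le\pi$, while for $\theta$ slightly greater than $\pi$ we have
$\Phi=\rho^{p/2}\cos(p(2\pi-\theta)/2)\ge u$, because the cosine decreases
on $[0,\pi]$. If $p>2$ and $\theta_0\le2\pi/p$, then $u$ works again:
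$\Phi=u$ where $\theta\le2\pi/p$, and $\Phi=\rho^{p/2}\ge u$ elsewhere. If
$p>2$ and $\theta_0>2\pi/p$, then near $\zeta_0$ the function $\Phi$
coincides with the subharmonic function $|\zeta|^{p/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{point}]
Lemma~\ref{trig} below, with $t=0$, gives $\eps(1+B-A)\ge0$. Also
$\eps(1-B)\ge0$, since $\alpha\le\pi/4$ exactly when $p\ge2$. Adding the
two inequalities, we find that
$$
\eps(2-A)\ge0 .
$$
Write $\zeta=2zw=\rho e^{i\theta}$ with $|\theta|\le\pi$, and define
$$
P(s)=\eps\left[s^{p/2}-A\Bigl(\frac{s+\Re\zeta}2\Bigr)^{p/2}\right],
\qquad s\ge\rho .
$$
The number $s_0=|z|^2+|w|^2$ satisfies $s_0\ge\rho$ and
$s_0+\Re\zeta=|z+\bar w|^2$, so the left side of \eqref{pw} is $P(s_0)$.
For $s>\rho$ the number $x=(s+\Re\zeta)/(2s)$ lies in $(0,1)$. Hence
$\eps x^{p/2-1}\le\eps$, and
$$
P'(s)=\frac p4\,s^{p/2-1}\,\eps\bigl(2-Ax^{p/2-1}\bigr)
\ge\frac p4\,s^{p/2-1}\,\eps(2-A)\ge0 .
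$$
By Lemma~\ref{trig} with $t=|\theta|/2$, we conclude that
\[
P(s_0)\ge P(\rho)=\eps\rho^{p/2}\Bigl(1-A\cos^p\frac\theta2\Bigr)
\ge B\,\Phi(\zeta).\qedhere
\]
\end{proof}

\section{Appendix}

It remains to prove the trigonometric inequality. It is a variant of
\cite[Lemmas~1 and~2]{ver}. For $p\le2$ the quotient $R$ below is also
used in the appendix of \cite{kalaj}.

\begin{lemma}\label{trig}
For $1<p<\infty$ and $0\le t\le\pi/2$,
\begin{equation}\label{tr}
\eps\bigl[1+B\cos(\min\{pt,\pi\})-A\cos^pt\bigr]\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=\min\{\pi/2,\pi/p\}$, so that $0<\alpha<\tau$. For $0<t<\tau$ put
$$
R(t)=\frac{1+B\cos pt}{\cos^pt},\qquad Q(t)=\frac{\sin((p-1)t)}{\sin t}.
$$
Then
$$
R'(t)=\frac{p\sin t}{\cos^{p+1}t}\,\bigl(1-BQ(t)\bigr)
$$
and
\begin{align*}
Q'(t)\sin^2t&=(p-1)\cos((p-1)t)\sin t-\sin((p-1)t)\cos t\\
&=p(2-p)\int_0^t\sin((p-1)y)\sin y\,dy .
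\end{align*}
The integrand is positive because $(p-1)\tau<\pi$, so $\eps Q$ is
nonincreasing. Since $p\alpha=\pi/2$, we have $Q(\alpha)=\cot\alpha=1/B$
and $R(\alpha)=A$. Thus $\eps R'\le0$ on $(0,\alpha)$ and $\eps R'\ge0$ on
$(\alpha,\tau)$, whence $\eps R\ge\eps A$. This is \eqref{tr} on
$(0,\tau)$, and by continuity on $[0,\tau]$. Finally, if $p>2$, then on
$[\tau,\pi/2]$ the left side of \eqref{tr} equals $1-B-A\cos^pt$, which
increases with $t$.
\end{proof}

\end{document}
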